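\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Eigenbases with the least nodal count]{Orthonormal eigenbases with the least possible nodal domain count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courant's theorem bounds from above the number $\nu_n$ of nodal domains of the $n$-th Laplace eigenfunction. Stern and Lewy showed that $\nu_n$ can stay bounded along a sparse subsequence, and it has been asked whether the whole sequence can be bounded. We show that this happens already in dimension two. The round sphere has a complete orthonormal system of spherical harmonics in which every member of odd degree has two nodal domains and every non-constant member of even degree has three. Both numbers are the least possible. The round projective plane and all spheres of higher dimension have eigenbases with nodal sequence $1,2,2,2,\dots$, and the Dirichlet Laplacian in a cube of high dimension has an eigenbasis with a bounded nodal sequence. Finally, arbitrarily long initial segments of our sequence on the two-dimensional sphere are realized, with simple eigenvalues, by analytic metrics arbitrarily close to the round one.
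\end{abstract}

\maketitle

\section{Introduction}

Sturm's oscillation theorem says that the $n$-th eigenfunction of a string has exactly $n$ nodal domains. For an orthonormal basis of real Laplace eigenfunctions in higher dimension, ordered by eigenvalue, the number $\nu_n$ of nodal domains satisfies
\begin{equation}\label{eq:courant}
2\le \nu_n\le n \qquad (n\ge2).
\end{equation}
The right inequality is Courant's theorem \cite{Courant}. The left one only expresses orthogonality to the ground state.

A good deal is known about the deficiency $n-\nu_n$. Berkolaiko, Raz and Smilansky \cite{BRS} identified it, on discrete graphs, with the Morse index of a partition energy; see \cite{BKS} for domains. On a graph with $\beta$ independent cycles the deficiency of a generic eigenvector is at most $\beta$ \cite{B,BRS}, so that high eigenvectors must have many nodal domains. No such bound holds for individual eigenfunctions on surfaces. Stern \cite{Stern} and Lewy \cite{Lewy} found spherical harmonics of every odd degree with two nodal domains, and of every positive even degree with three (see also \cite{BH}).

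These examples supply one function in an eigenspace of dimension $2\ell+1$, and they are far from typical. The count $\nu_n$ is generally expected to be of order $n$ \cite{BGS}. For a random spherical harmonic this is true with probability exponentially close to one \cite{NS}. One is led to the question, raised by Hoffmann-Ostenhof \cite{HO}, whether at least the following weak form of Sturm's theorem survives:
\begin{equation}\label{eq:question}
\limsup_{n\to\infty}\nu_n=\infty .
\end{equation}

In dimension two, the results known to us all support \eqref{eq:question}. Following the work of Ghosh, Reznikov and Sarnak \cite{GRS} on the modular surface, Jung and Zelditch proved it for even and odd eigenfunctions on negatively curved surfaces with a reflection \cite{JZ1}, and for non-positively curved surfaces with concave boundary \cite{JZ2}. Zelditch \cite{Z} obtained a logarithmic rate in the first setting, and Hezari \cite{Hezari} treated piecewise smooth ergodic billiards. These theorems hold for every choice of the basis. Dimension three is different. Jung and Zelditch \cite{JZ3} found metrics on circle bundles for which all eigenfunctions that are not constant on the fibres have two nodal domains. They also gave an eigenbasis of the flat three-torus with $\nu_n=2$ for all $n\ge2$. In those examples the positive and the negative set pass around each other, for which there is no room on a surface.

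The main result of this paper, Theorem~\ref{thm:sphere}, is that \eqref{eq:question} nevertheless fails in dimension two, and as strongly as it can. The round sphere $S^2$ has an orthonormal eigenbasis whose members of degree $\ell\ge1$ all have
\begin{equation}\label{eq:K}
K_\ell=\begin{cases}2,&\ell\text{ odd},\\ 3,&\ell\text{ even}\end{cases}
\end{equation}
nodal domains, which is the minimum for that degree. On the projective plane this gives equality on the left of \eqref{eq:courant} for every $n\ge2$. We prove the same equality for all spheres $S^d$ with $d\ge3$ (Theorem~\ref{thm:higher}), and we show that \eqref{eq:question} also fails for a Dirichlet problem in a Euclidean domain (Theorem~\ref{thm:cube}).

These statements use the freedom to choose a basis in a multiple eigenspace. Any finite part of the basis on $S^2$ can, however, be selected by the geometry. Theorem~\ref{thm:metric} gives, for each $N$, analytic metrics arbitrarily close to the round one whose first $N$ eigenvalues are simple and have $\nu_n\le3$. Hence no growing lower bound for $\max_{n\le N}\nu_n$ holds uniformly in a $C^\infty$ neighbourhood of the round metric, even when the first $N$ eigenfunctions are uniquely determined up to sign. We do not decide whether a single metric with simple spectrum can have a bounded nodal sequence.

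Two of our tools are classical. Opening the crossings of a nodal set by a small perturbation is the method of Stern and Lewy. Inserting a rescaled harmonic polynomial at a pole goes back to Lewy, and was developed by Eremenko, Jakobson and Nadirashvili \cite{EJN}. The new difficulty is orthogonality. We build the basis one vector at a time, perturbing each separated harmonic only by harmonics of lower order. This process cannot start from the zonal harmonic, whose $\ell+1$ nodal domains survive every small perturbation. It starts instead from an explicit harmonic with $K_\ell$ nodal domains, five rotations of which are orthogonal and span all harmonics of order at most two.

Section~\ref{sec:background} fixes the notation and recalls standard facts. Section~\ref{sec:joining} describes the extension process and the two families of harmonics that it needs. The theorems are stated and proved in Section~\ref{sec:main}.

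\section{Definitions and general background}\label{sec:background}

\subsection{Nodal domains}

Let $E$ be a real eigenspace, with positive eigenvalue, of the Laplacian on a sphere or of the Dirichlet Laplacian in a cube. The nodal domains of $u\in E\setminus\{0\}$ are the components of $\{u\ne0\}$, and $\nu(u)$ is their number. We use three standard facts.

\begin{enumerate}
\item[(N1)] The zero set of $u$ has measure zero. By the Faber--Krahn inequality, the volume of a nodal domain is at least a positive constant depending only on $E$.
\item[(N2)] If a nodal domain $D$ of $u$ lies in a nodal domain $D'$ of $v\in E$, then $u$ and $v$ are proportional. Indeed, $u\mathbf 1_D$ minimizes the Dirichlet Rayleigh quotient of $D'$, and eigenfunctions are analytic.
\item[(N3)] On $S^2$ the zero set is a finite graph, with $2r$ branches at a zero of order $r$ \cite{Cheng}. If it has $c$ components, Euler's formula reads
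\begin{equation}\label{eq:euler}
\nu(u)=1+c+\sum_{p:\,u(p)=0}(\operatorname{ord}_pu-1).
\end{equation}
\end{enumerate}

\subsection{Spherical harmonics}

On $S^2$ we write $x+iy=e^{i\varphi}\sin\theta$ and $z=\cos\theta$. Let $\cH_\ell$ be the eigenspace with eigenvalue $\lambda=\ell(\ell+1)$, and let $P=P_\ell$ be the Legendre polynomial. For $0\le m\le\ell$ put
\[
g_m=\frac{P^{(m)}}{P^{(m)}(1)},\qquad C_m+iS_m=(x+iy)^mg_m(z).
\]
The functions $C_0,C_1,S_1,\dots,C_\ell,S_\ell$ form an orthogonal basis of $\cH_\ell$. We call $m$ the order, and denote by $\cE_m\subset\cH_\ell$ the span of the functions of order at most $m$. We have
\begin{equation}\label{eq:legendre}
(1-z^2)P^{(m+2)}-2(m+1)zP^{(m+1)}+\bigl(\lambda-m(m+1)\bigr)P^{(m)}=0 .
\end{equation}
The zeros of $P^{(m)}$ are simple, lie in $(-1,1)$, and interlace those of $P^{(m-1)}$.

Let $u\in\cH_\ell$, $\ell\ge1$. If $\nu(u)=2$, then by \eqref{eq:euler} the zero set is a single regular closed curve. This is impossible for even $\ell$, because the antipodal map would send a closed disc to itself without a fixed point. Thus, as Lewy observed,
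\begin{equation}\label{eq:lower}
\nu(u)\ge K_\ell .
\end{equation}
Suppose that $\ell$ is even and $\nu(u)=3$. Singular zeros come in antipodal pairs, so \eqref{eq:euler} shows that the zero set consists of two disjoint regular curves. The antipodal map then exchanges the two nodal discs and preserves the annulus between them.

\section{Joining nodal domains and two families of harmonics}\label{sec:joining}

We begin with the observation that a small perturbation inside an eigenspace can merge nodal domains but cannot create them.

\begin{definition}
Let $u,w\in E$, and let $D,D'$ be nodal domains of $u$ of the same sign. We say that $w$ \emph{joins} $D$ and $D'$ at a zero $p$ of $u$ if $w(p)$ is non-zero and has that sign, and $p$ can be reached by a path from within $D$ and by a path from within $D'$. The \emph{classes} of $w$ are the classes of the equivalence relation on nodal domains generated by joining.
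\end{definition}

\begin{lemma}\label{lem:join}
Let $0\ne u\in E$, and mark a point in each nodal domain of $u$.
\begin{enumerate}
\item If $v\in E$ is close enough to $u$, then every nodal domain of $v$ contains a marked point. In particular $\nu(v)\le\nu(u)$.
\item Let $v_t=u+tw+o(t)$ in $E$. For small $t>0$, the marked points in one class of $w$ lie in one nodal domain of $v_t$. In particular $\nu(v_t)$ is at most the number of classes.
\end{enumerate}
\end{lemma}

\begin{proof}
In each nodal domain of $u$ choose a compact connected set containing the marked point. Take these sets so large that the complement of their union has volume less than the constant in (N1). If $v$ is close to $u$, it has no zero on these sets, and each of its nodal domains meets one of them. This proves (1).

Suppose that $w$ joins two positive domains at $p$. Connect their marked points by a path through $p$ on which $u>0$ except at $p$. For small $t$ we have $v_t>u\ge0$ on a fixed part of the path around $p$, and $v_t>0$ on the rest. Negative domains are treated in the same way.
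\end{proof}

Call a subspace of $E$ \emph{$K$-good} if it has an orthonormal basis whose members have at most $K$ nodal domains each.

\begin{lemma}\label{lem:extend}
Let $F\subset E$ be $K$-good, and let $0\ne u\in E$ be orthogonal to $F$. Suppose that there are arbitrarily small $w\in F$ with $\nu(u+w)\le K$. Then $F\oplus\R u$ is $K$-good.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be the given basis of $F$, and apply the Gram--Schmidt process to $u+w,f_1,\dots,f_r$ in this order. The first vector obtained is a multiple of $u+w$. The others tend to $f_1,\dots,f_r$ as $w\to0$, so Lemma~\ref{lem:join}(1) applies to them.
\end{proof}

On $S^2$ the extension process will start from the following subspace.

\begin{proposition}\label{prop:seed}
For every $\ell\ge2$ the space $\cE_2\subset\cH_\ell$ is $K_\ell$-good.
\end{proposition}

\begin{proof}
Define $\kappa>0$ by $1+\kappa^2=4\lambda/(\lambda-2)$, and put
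\begin{equation}\label{eq:U}
U=(z+\sqrt\lambda\,x)\,P'(z)+x(\kappa y-x)\,P''(z).
\end{equation}
By \eqref{eq:legendre} with $m=0$,
\[
U=\frac\lambda2P+\sqrt\lambda\,xP'+\Bigl(\frac{y^2-x^2}2+\kappa xy\Bigr)P'' .
\]
The three terms are harmonics of orders $0$, $1$ and $2$. The usual normalization integrals are
\[
\|xP'\|^2=\frac\lambda2\|P\|^2,\qquad
\|(x^2-y^2)P''\|^2=\|2xyP''\|^2=\frac{\lambda(\lambda-2)}2\|P\|^2 .
\]
Hence the squared norms of the three terms are in the ratio $1:2:2$. The scalar product of $U$ with its rotation by $\alpha$ about the $z$-axis is therefore proportional to $1+2\cos\alpha+2\cos2\alpha$. So the rotations of $U$ by multiples of $2\pi/5$ form an orthogonal basis of $\cE_2$. It remains to show that $\nu(U)\le K_\ell$.

\smallskip
\emph{A grid on which the sign of $U$ is known.}
Let $z_1>\dots>z_{\ell-1}$ be the zeros of $P'$, and write $z_i=\cos\theta_i$. Define $\varphi_0\in(0,\pi/2)$ by $\cot\varphi_0=\kappa$; then $\cos\varphi_0>\sqrt3/2$. The grid consists of the parallels $z=z_i$ and of the meridians $M_0,M_1,M_2,M_3$ given by
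\[
\varphi=-\frac\pi2,\quad \varphi_0,\quad \frac\pi2,\quad \varphi_0+\pi .
\]
These are the meridians on which $x(\kappa y-x)$ vanishes. The grid contains the zero set of $xP'$. By (N2), every nodal domain of $U$ meets the grid.

Let $[i,j]$ be the open arc of the $i$-th parallel between $M_j$ and $M_{j+1}$, with $j$ taken modulo $4$. On it $P''$ has sign $(-1)^{i-1}$ and $x(\kappa y-x)$ has sign $(-1)^{j+1}$. Thus
\[
\sgn U=(-1)^{i+j}\quad\text{on }[i,j].
\]
On $M_j$ we have $U=a_jP'$, where
\[
a_0=a_2=\cos\theta,\quad
a_1=\cos\theta+\sqrt\lambda\cos\varphi_0\sin\theta,\quad
a_3=\cos\theta-\sqrt\lambda\cos\varphi_0\sin\theta .
\]
The sign of $P'$ is $(-1)^{i-1}$ just north of the $i$-th parallel and $(-1)^i$ just south of it.

The function $P(\cos\theta)$ is a combination of $\cos h\theta$, $0\le h\le\ell$, with non-negative coefficients. It is therefore positive for $\theta<\pi/(2\ell)$, and $\theta_1>\pi/(2\ell)$ by interlacing. Since $\sqrt\lambda\cos\varphi_0\cdot\pi/(2\ell)>\sqrt3\,\pi/4>1$, we obtain
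\begin{equation}\label{eq:a13}
a_1>0>a_3\qquad\text{for }\theta_1\le\theta\le\pi-\theta_1 .
\end{equation}

At a vertex, that is, a point where a parallel meets a meridian of the grid, $U=0$ and $\partial_\varphi U\ne0$. So segments of the grid that end at the same vertex and carry the same sign lie in the same nodal domain. Each $a_j$ has only one zero, and $U$ does not vanish at the poles. It follows that every nodal domain contains a pole or an arc $[i,j]$.

\smallskip
\emph{Walking east.}
From the eastern end of an arc, follow the meridian in a direction in which $U$ has the sign of that arc. At the next parallel turn east again. The signs found above show that the following moves stay inside one nodal domain:
\begin{align*}
&[i,0]\to[i+1,1],\qquad [i,2]\to[i-1,3],\\
&[i,j]\to[i-1,j+1]\quad\text{if $j$ is odd and }z_i\ge0,\\
&[i,j]\to[i+1,j+1]\quad\text{if $j$ is odd and }z_i\le0 .
\end{align*}
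The walk stops when the first index would become $0$ or $\ell$. For odd $j$ it then reaches a pole along $M_0$ or $M_2$. For even $j$ it stops on $[1,2]$ or on $[\ell-1,0]$. Call a nodal domain \emph{northern} if it contains the north pole or $[1,2]$, and \emph{southern} if it contains the south pole or $[\ell-1,0]$. There is exactly one northern and one southern domain of each sign.

Unless it stops on the way, one revolution of the walk is
\begin{align*}
&[i,1]\to[i-1,2]\to[i-2,3]\to[i-3,0]\to[i-2,1] &&\text{if }z_i\ge0,\\
&[i,1]\to[i+1,2]\to[i,3]\to[i+1,0]\to[i+2,1] &&\text{if }z_i\le0 .
\end{align*}
Hence $[i,1]$ lies in a northern domain if $z_i\ge0$, and in a southern one if $z_i\le0$. Consequently every nodal domain is northern or southern, and $\nu(U)\le4$.

\smallskip
\emph{Crossing the equator.}
If $\ell$ is even, then $z_{\ell/2}=0$. The domain containing $[\ell/2,1]$ is both northern and southern, so $\nu(U)\le3$.

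Let $\ell$ be odd and $i=(\ell-1)/2$, so that $z_i>0>z_{i+1}$. On the equator $U=\sqrt\lambda\,P'(0)x$. Thus $U$ has sign $(-1)^i$ on the half $x>0$ of the equator. This half crosses the segment of $M_1$ leading from $[i,0]$ to $[i+1,1]$, so it lies in a southern domain. At its endpoint on $M_2$ we have $\partial_\varphi U\ne0$. The same domain therefore contains the segment of $M_2$ from the equator to the $i$-th parallel, where the sign is also $(-1)^i$, and hence it contains $[i,2]$. The walk
\[
[i,2]\to[i-1,3]\to[i-2,0]\to[i-1,1]
\]
shows that this domain is northern too. So there is only one domain of sign $(-1)^i$. As $U$ is odd, the same holds for the other sign, and $\nu(U)=2$.
\end{proof}

The next proposition provides all further steps of the process. The $2m(\ell-m+1)$ nodal domains of $S_m$ have to be merged into two or three, using only harmonics of lower order.

\begin{proposition}\label{prop:step}
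Let $3\le m\le\ell$. There are arbitrarily small $w\in\cE_{m-1}$ with $\nu(S_m+w)\le K_\ell$.
\end{proposition}

\begin{proof}
Now let $z_i=\cos\theta_i$, $1\le i\le\ell-m$, be the zeros of $g_m$ in decreasing order. By interlacing and \eqref{eq:legendre},
\begin{equation}\label{eq:signs}
\sgn g_{m-1}(z_i)=(-1)^i,\qquad g_{m-2}(z_i)=c\,z_i\,g_{m-1}(z_i),
\end{equation}
with a constant $c>0$ independent of $i$. Put
\[
p(\sigma)=(\sigma+1)(\sigma+2)\cdots(\sigma+m)=\sum_{h=0}^mp_h\sigma^h,
\]
and let $\sigma_1<\dots<\sigma_{m-1}$ be the zeros of $p'$. For small $t>0$ consider
\[
u_t=\sum_{h=1}^mp_ht^{m-h}S_h=S_m+t\,p_{m-1}S_{m-1}+O(t^2),\qquad p_{m-1}>0.
\]
This function is odd in $y$, so it vanishes on the great circle $\Gamma=\{y=0\}$. We parametrize $\Gamma$ by $(x,z)=(\sin s,\cos s)$. We first determine the nodal set of $u_t$, and then open its crossings by a second perturbation.

\smallskip
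\emph{The crossings on $\Gamma$.}
The normal derivative of $u_t$ on $\Gamma$ is
\[
T_t(s)=\sum_{h=1}^m h\,p_ht^{m-h}(\sin s)^{h-1}g_h(\cos s).
\]
It is a trigonometric polynomial of degree at most $\ell-1$, and $T_t(s+\pi)=(-1)^{\ell-1}T_t(s)$. As $t\to0$ we have, locally uniformly,
\[
t^{1-m}T_t(t\sigma)\to p'(\sigma),\qquad T_t(s)\to m(\sin s)^{m-1}g_m(\cos s).
\]
So $T_t$ has zeros $s_1<\dots<s_{\ell-1}<s_1+\pi$ with
\begin{equation}\label{eq:zeros}
s_a/t\to\sigma_a\quad(1\le a\le m-1),\qquad s_{m-1+i}\to\theta_i\quad(1\le i\le\ell-m).
\end{equation}
Define $s_a$ for all integers $a$ by $s_{a+\ell-1}=s_a+\pi$. This gives $2(\ell-1)$ zeros on $\Gamma$. They are therefore simple, and there are no others. At each of them $u_t$ vanishes to order two, and one nodal line crosses $\Gamma$.

\smallskip
\emph{The nodal domains of $u_t$.}
The nodal domains of $S_m$ in the hemisphere $y>0$ are cells $(i,j)$. Here $0\le i\le\ell-m$ numbers the zones from north to south, and $0\le j\le m-1$ stands for the sector $j\pi/m<\varphi<(j+1)\pi/m$. The sign of $S_m$ on the cell is $(-1)^{i+j}$. At an interior corner $\theta=\theta_i$, $\varphi=j\pi/m$, with $0<j<m$, the sign of $S_{m-1}$ is $(-1)^{i+j-1}$ by \eqref{eq:signs}. So $S_{m-1}$ joins $(i-1,j)$ and $(i,j-1)$.

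Thus all cells on a diagonal $i+j=\mathrm{const}$ belong to one class, and there are $\ell$ diagonals. Lemma~\ref{lem:join} and the symmetry give $\nu(u_t)\le2\ell$. On the other hand, \eqref{eq:euler} and the $2(\ell-1)$ crossings on $\Gamma$ give $\nu(u_t)\ge2\ell$. Equality means that the zero set is connected and has no other singular points. Its part in $y>0$ therefore consists of $\ell-1$ disjoint arcs, which pair the points $s_a$. They cut the hemisphere into $\ell$ domains $D_1,\dots,D_\ell$, one for each diagonal.

Consecutive diagonals contain cells with a common side. Take a path between their marked points which crosses that side transversally and meets the zero set of $S_m$ nowhere else. For small $t$ it contains just one zero of $u_t$. Hence $D_i$ and $D_{i+1}$ are separated by one of the arcs, say $\gamma_i$, and this accounts for all $\ell-1$ arcs. The arcs are thus nested: there is an integer $b$ such that
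\begin{equation}\label{eq:nested}
\gamma_i\ \text{ has endpoints }\ s_{b+1-i}\ \text{ and }\ s_{b+i},\qquad 1\le i\le\ell-1 .
\end{equation}

\smallskip
\emph{Prescribing signs at the crossings.}
For $W\in\cH_\ell$ put $e_a=(-1)^a\sgn W(s_a)$. The parity of $W$ gives $e_{a+\ell-1}=-e_a$. We claim that, for small $t$ and every integer $r$, there is $W\in\cE_{m-1}$ with
\begin{equation}\label{eq:window}
e_{r-\ell+2}=\dots=e_{r}\ne0 .
\end{equation}
We may assume $1\le r\le\ell-1$. The requirement is then that $e_a$ take one non-zero value for $1\le a\le r$ and the opposite value for $r<a\le\ell-1$.

If $r\le m-1$, take a monic real polynomial $q=\sum q_h\sigma^h$ of degree $m-1$, and set
\[
W=\sum_hq_ht^{m-1-h}C_h .
\]
Then $W\to C_{m-1}$, so $e_a=(-1)^{m-1}$ for $m\le a\le\ell-1$ by \eqref{eq:signs} and \eqref{eq:zeros}. For $1\le a\le m-1$ we have $t^{1-m}W(s_a)\to q(\sigma_a)$. These $m-1$ values of $q$ can be prescribed at will, which gives \eqref{eq:window}.

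If $r\ge m$, take $q=p''/(m(m-1))$, and set
\[
W=\sum_hq_ht^{m-2-h}C_h+\beta C_{m-1}.
\]
For $1\le a\le m-1$ we have $t^{2-m}W(s_a)\to q(\sigma_a)$, and this limit has sign $(-1)^{m-1-a}$. So $e_a=(-1)^{m-1}$ for these $a$. Further,
\[
W(s_{m-1+i})\to(\sin\theta_i)^{m-1}g_{m-1}(z_i)\,(c\cot\theta_i+\beta).
\]
Choose $\beta$ so that the last factor is positive for $i\le r-m+1$ and negative for larger $i$. Then $e_{m-1+i}=(-1)^{m-1}\sgn(c\cot\theta_i+\beta)$, and \eqref{eq:window} holds again.

\smallskip
\emph{The count.}
Fix a small $t$, and choose $W$ as in \eqref{eq:window} with $r=b+\lfloor\ell/2\rfloor$. For $i<\ell/2$, both indices in \eqref{eq:nested} lie in the block of indices \eqref{eq:window}. For $i>\ell/2$, they lie in the two neighbouring blocks of the same length. Thus $e_{b+1-i}=e_{b+i}$ whenever $i\ne\ell/2$. The two indices differ by an odd number, so $W$ has opposite signs at the ends of $\gamma_i$.

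Let $D_i'$ be the mirror image of $D_i$. The domains $D_i,D_{i+1},D_{i+1}',D_i'$ meet at both ends of $\gamma_i$. For $i\ne\ell/2$, the function $W$ joins $D_i$ to $D_{i+1}'$ at one end and $D_i'$ to $D_{i+1}$ at the other. For $i=\ell/2$ it makes one of these two connections. This leaves at most $K_\ell$ classes. By Lemma~\ref{lem:join}, $\nu(u_t+\varepsilon W)\le K_\ell$ for small $\varepsilon>0$. The difference $u_t+\varepsilon W-S_m$ lies in $\cE_{m-1}$, and is as small as we please.
\end{proof}

\section{Minimal eigenbases -- the main theorems and proofs}\label{sec:main}

\subsection{Surfaces}

\begin{theorem}\label{thm:sphere}
For every $\ell\ge1$, the space of spherical harmonics of degree $\ell$ on $S^2$ has an orthonormal basis in which every member has exactly two nodal domains if $\ell$ is odd, and exactly three if $\ell$ is even. The nodal set of each member is one regular closed curve in the first case, and two in the second.

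Consequently $S^2$ has an orthonormal eigenbasis with $\nu_n\le3$ for all $n$, and $\RP^2$ has one with $\nu_n=2$ for all $n\ge2$.
\end{theorem}

\begin{proof}
For $\ell=1$ any orthonormal basis will do. For $\ell\ge2$, the space $\cE_2$ is $K_\ell$-good by Proposition~\ref{prop:seed}. Suppose that $\cE_{m-1}$ is $K_\ell$-good, where $3\le m\le\ell$. A rotation about the $z$-axis carries $S_m$ to $C_m$ and preserves $\cE_{m-1}$, so Proposition~\ref{prop:step} holds for $C_m$ as well. Two applications of Lemma~\ref{lem:extend} show that $\cE_m$ is $K_\ell$-good. By induction, so is $\cE_\ell=\cH_\ell$.

The remaining assertions follow from \eqref{eq:lower} and the discussion around it, since the eigenfunctions of $\RP^2$ are the harmonics of even degree.
\end{proof}

We next show that a small change of the metric can select any finite part of this basis. Let $g_{S^2}$ be the round metric.

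\begin{theorem}\label{thm:metric}
For every $N$ there is an even polynomial $f$ on $S^2$ with the following property. For all small $\varepsilon\ne0$, the first $N$ eigenvalues of the metric $(1+\varepsilon f)g_{S^2}$ are simple, and $\nu_n\le3$ for $n\le N$. For the induced metric on $\RP^2$, the first $N$ eigenvalues are simple, and $\nu_n=2$ for $2\le n\le N$.
\end{theorem}

First order perturbation theory has too few parameters to act independently on many eigenspaces, so we work at second order. We need the following fact from \cite[Section 20.2]{AS}.
\begin{quote}
Let $Q:\R^k\to\R^r$ be a homogeneous quadratic map. If for every non-zero linear functional $B$ on $\R^r$ the form $B\circ Q$ has negative index at least $r$, then $Q$ has a zero at which its differential is surjective.
\end{quote}
By homogeneity, such a map $Q$ is onto.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Put $L=2N$. Let $X$ be the space of finite sums of harmonics of even degrees greater than $2L$. Let $\Pi_\ell$ be the orthogonal projection onto $\cH_\ell$. Let $G_\ell$ be the inverse of $-\Delta-\ell(\ell+1)$ on $\cH_\ell^\perp$, extended by zero. For $f\in X$ and $1\le\ell\le L$ we have $\Pi_\ell f\Pi_\ell=0$. Define a symmetric operator on $\cH_\ell$ by
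\[
A_\ell(f)=\Pi_\ell fG_\ell f\Pi_\ell .
\]
The perturbed problem is $-\Delta u=\mu(1+\varepsilon f)u$. By Rellich's theorem \cite{Kato}, the eigenvalue $\lambda=\ell(\ell+1)$ splits into $2\ell+1$ analytic branches, with analytic orthonormal eigenfunctions:
\[
\mu=\lambda+\varepsilon\mu_1+\varepsilon^2\mu_2+\cdots,\qquad u=u_0+\varepsilon u_1+\cdots .
\]
The terms of first order give $\mu_1=0$ and $u_1-\lambda G_\ell fu_0\in\cH_\ell$. Those of second order give
\[
\lambda^2A_\ell(f)u_0=-\mu_2u_0 .
\]
Suppose that each $A_\ell(f)$, $1\le\ell\le L$, has simple eigenvalues and is diagonal in the basis of Theorem~\ref{thm:sphere}. Then the branches are distinct, and their eigenfunctions converge in $C^1$ to the members of that basis, up to sign. The limits have regular zero sets, so the nodal counts persist for small $\varepsilon$. Since $f$ is even, each branch keeps its parity, and the statement for $\RP^2$ follows too.

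It therefore suffices to show that the quadratic map $Q$ which sends $f\in X$ to the traceless parts of $A_1(f),\dots,A_L(f)$ is onto. Let $B=(B_1,\dots,B_L)\ne0$ be a tuple of traceless symmetric operators, with integral kernels $B_\ell(\xi,\eta)$ on $S^2\times S^2$. Then
\[
q_B(f):=\sum_\ell\tr B_\ell A_\ell(f)=\iint J(\xi,\eta)f(\xi)f(\eta),\qquad
J(\xi,\eta)=\sum_\ell B_\ell(\xi,\eta)G_\ell(\xi,\eta).
\]
We shall prove that $q_B$ has infinite negative index on $X$. By compactness of the unit sphere of tuples $B$, the quoted fact then applies to the restriction of $Q$ to a finite-dimensional subspace, and the proof is complete.

Assume, to the contrary, that $q_B\ge0$ on a subspace of finite codimension. By Schur's lemma the average of $B$ over $SO(3)$ is zero. So zero is a finite convex combination of rotations of $B$, and we may take $B$ itself to be one of those with positive weight. Intersecting the rotated subspaces, we find that $q_B=0$ on a subspace of finite codimension in $X$. The closure of $X$ has finite codimension among the even functions in $L^2$. Hence the symmetric kernel
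\[
\widetilde J(\xi,\eta)=J(\xi,\eta)+J(\xi,-\eta),
\]
which is even in each variable, has finite rank.

Applying the Legendre operator to the first term on the right shows that
\begin{equation}\label{eq:green}
G_\ell(\xi,\eta)=-\frac1{4\pi}P_\ell(\xi\cdot\eta)\log(1-\xi\cdot\eta)+\text{a polynomial in }\xi\cdot\eta .
\end{equation}
In particular $\widetilde J$ is smooth for $\xi\ne\pm\eta$. Being of finite rank, it is then smooth everywhere. Indeed, write $\widetilde J=\sum\pm\psi_i\otimes\psi_i$ with linearly independent $\psi_i\in L^2$. These functions remain independent outside a small neighbourhood of any pair $\pm\xi_0$. So each $\psi_i$ is the image under $\widetilde J$ of a function vanishing in that neighbourhood, and is smooth near $\xi_0$.

By \eqref{eq:green}, the analytic function
\[
R(\xi,\eta)=\sum_\ell B_\ell(\xi,\eta)P_\ell(\xi\cdot\eta)
\]
must then vanish to infinite order on the diagonal, and hence identically. Regard $B_\ell$ as a harmonic homogeneous polynomial of degree $\ell$ in each variable. The identity $R=0$ extends to the complex quadrics $\xi\cdot\xi=\eta\cdot\eta=1$. Let $\ell$ be the largest index with $B_\ell\ne0$. Given non-zero null vectors $\alpha,\beta\in\mathbb C^3$, choose null vectors $\alpha',\beta'$ with $2\alpha\cdot\alpha'=2\beta\cdot\beta'=1$. Substitute $\xi=s\alpha+\alpha'/s$ and $\eta=s\beta+\beta'/s$. The coefficient of $s^{4\ell}$ gives
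\[
B_\ell(\alpha,\beta)\,(\alpha\cdot\beta)^\ell=0 .
\]
In $\mathbb C^3$, null vectors that are not proportional are not orthogonal. So $B_\ell$ vanishes on all pairs of null vectors. A harmonic polynomial that vanishes on the null cone is divisible by $\xi\cdot\xi$, and is therefore zero. Thus $B_\ell=0$, a contradiction.
\end{proof}

\subsection{Higher dimensions}

The parity obstruction \eqref{eq:lower} is special to $S^2$.

\begin{theorem}\label{thm:higher}
For every $d\ge3$, the round sphere $S^d$ has an orthonormal eigenbasis with $\nu_n=2$ for all $n\ge2$.
\end{theorem}

\begin{proof}
We use induction on $d$, starting from Theorem~\ref{thm:sphere}. Degree one is trivial, so let $\ell\ge2$ and $\lambda=\ell(\ell+d-1)$. Write points of $S^d$ as $(x,z)\in\R^d\times\R$, and put $\rho=|x|$. Let $P(z)$ now be the zonal harmonic with $P(1)=1$. Its zeros are simple and lie in $(-1,1)$, and
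\begin{equation}\label{eq:gegen}
\lambda P=d\,zP'-\rho^2P'' .
\end{equation}
The eigenspace is the orthogonal sum, over the orders $0\le m\le\ell$, of the spaces of functions $Y(x)P^{(m)}(z)$, with $Y$ harmonic and homogeneous of degree $m$.

\smallskip
\emph{The initial subspace.}
Integration by parts gives $\|\rho P'\|^2=\lambda\|P\|^2$ and $\|\rho^2P''\|^2=\lambda(\lambda-d)\|P\|^2$. So the functions
\[
P,\quad \delta x_3P',\quad \gamma(x_1^2-x_2^2)P'',\quad 2\gamma x_1x_2P'',
\qquad \delta^2=\frac d\lambda,\quad \gamma^2=\frac{d(d+2)}{4\lambda(\lambda-d)},
\]
are orthogonal and of equal norm. Let $F$ be their span. Adding the last three to $P$ with the signs $+++$, $+--$, $-+-$, $--+$ gives an orthogonal basis of $F$. After an orthogonal change of $x$, each member of this basis becomes
\[
v=P+\delta x_3P'+\beta(x_1^2-x_2^2)P'',\qquad \beta=\sqrt2\,\gamma>2/\lambda .
\]
We claim that $\nu(v)=2$. For $\ell=2$ we have $P=z^2-\rho^2/d$. Then $v$ is a quadratic form which is positive definite on the $(x_1,z)$-plane and negative definite on the $(x_2,x_3)$-plane, and the claim follows.

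Let $\ell\ge3$, and let $z_0$ be the largest zero of $P$. By (N2), every nodal domain of $v$ meets the zone $|z|\le z_0$. The zeros $\zeta$ of $P$ are symmetric about $0$, so
\[
\frac\lambda d=P'(1)=\sum_\zeta\frac1{1-\zeta}\ge\frac2{1-z_0^2}.
\]
Thus $\lambda\rho^2\ge2d$ in the zone. For fixed $z$ and $x=\rho\omega$ we have
\[
v=P+B\omega_3+A(\omega_1^2-\omega_2^2),\qquad A=\beta\rho^2P'',\quad B=\delta\rho P' .
\]
In the zone $(A,B)\ne(0,0)$. There \eqref{eq:gegen} gives $|P|\le|A|/2+|B|/\sqrt2$, with strict inequality if $A\ne0$. Taking $|\omega_3|=1/\sqrt2$ if $A\ne0$, and $|\omega_3|=1$ otherwise, we see that $v$ has both signs on each level $z$ of the zone.

From any point of a level one can reach a maximum point of $v$ on that level without decreasing $v$. First keep $\omega_3$ fixed, and turn the other coordinates to the $\omega_1$-axis if $A\ge0$, or to the $\omega_2$-axis if $A<0$. Then maximize the concave function $B\omega_3+|A|(1-\omega_3^2)$. The maximum points form two continuous curves parametrized by $z$. They coincide wherever $|B|\ge2|A|$, in particular near the zeros of $P''$. Hence $\{v>0\}$ is connected. The same argument applies to $-v$. So $F$ is $2$-good.

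\smallskip
\emph{The extension.}
We complete $F$ by functions $u=YP^{(m)}$, taken in order of increasing $m$. For $m=1$ we use $Y=x_a$, $a\ne3$. For $m=2$ we use the products $x_ax_b$, $a<b$, other than $x_1x_2$, and the forms $x_1^2+\dots+x_j^2-jx_{j+1}^2$, $2\le j<d$. For $m\ge3$ we use the basis already constructed on $S^{d-1}$. By Lemmas~\ref{lem:join} and~\ref{lem:extend}, it suffices to find for each $u$ a function $w$, in $F$ or of order less than $m$, with at most two classes.

Suppose first that $m<\ell$. The nodal domains of $u$ are the products of the nodal domains of $Y$ with the zones cut out by the zeros $z_i$ of $P^{(m)}$, and there are at least two zones. Suppose that, on each level $z=z_i$, the function $w$ takes both signs on the regular part of the common boundary of any two neighbouring domains of $Y$. Then it joins both diagonal pairs of domains meeting there, and only two classes remain. Such a $w$ exists in each case.

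For $m=1$, take $w=(x_1^2-x_2^2)P''\pm\lambda P/2$. On $z=z_i$ it equals $(x_1^2-x_2^2\mp\rho^2/2)P''$. For one choice of the sign, this takes both signs on $x_a=0$.

For $m\ge2$, take $w=\widetilde YP^{(m-1)}$, and note that $P^{(m-1)}(z_i)\ne0$. If $Y=x_ax_b$, let $\widetilde Y=x_c$ with $c\ne a,b$. For the other quadratic forms let $\widetilde Y=x_1$. For $m\ge3$, let $\widetilde Y$ be a harmonic of degree $m-1$ that vanishes at a regular zero of $Y$ and has non-zero derivative there along the zero set of $Y$. A suitably rotated harmonic of order one has this property. If $Y$ has three nodal domains, its two nodal curves are antipodal, so $\widetilde Y$ changes sign on both.

Finally let $m=\ell$, so that $u$ is a multiple of $Y$. If $Y$ has two nodal domains, take $w=0$. If it has three, then $w=P$ or $w=-P$ joins the two of equal sign at the north pole. If $\ell=2$ and $Y=x_ax_b$, then $w=P$ joins the positive domains at the north pole, and the negative ones on the $x_c$-axis, $c\ne a,b$.
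\end{proof}

The same extension process applies in a Euclidean domain. We make no attempt to optimize the dimension.

\begin{theorem}\label{thm:cube}
For $d\ge11$, the Dirichlet Laplacian in $(0,\pi)^d$ has an orthonormal eigenbasis with $\nu_n=2$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Fix a large eigenvalue $\lambda$. We divide all eigenfunctions by the ground state, and carry the scalar product along. The eigenspace then has an orthogonal basis, with equal norms, consisting of the functions
\[
F_k=\prod_{j=1}^d\tau_{k_j}(x_j),\qquad \tau_h(s)=\frac{\sin hs}{\sin s},\qquad k_j\ge1,\quad \sum_jk_j^2=\lambda .
\]
The \emph{support} of $k$ is $\{j:k_j>1\}$. For $h>1$, $\tau_h$ is a polynomial in $\cos s$ with all its zeros in $(-1,1)$. So from any point one can reach the zero set of $F_k$ while decreasing $|F_k|$. If the support has at least two elements, the zero set is path-connected, and so are the sets $\{F_k\ge0\}$ and $\{F_k\le0\}$.

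\smallskip
\emph{Sums in separate variables.}
Let $f$ and $g$ be non-zero multiples of two functions $F_k$ with disjoint supports, the support for $g$ having at least two elements. We claim that $\nu(f+g)=2$ in each of the following cases:
\begin{enumerate}
\item[(a)] the support for $f$ also has at least two elements;
\item[(b)] $\sup g$ and $\sup(-g)$ both exceed $\sup|f|$.
\end{enumerate}
Any point of $\{f+g>0\}$ can be moved inside this set until $f\ge0$ and $g\ge0$, and then until $f>0$. Next, keeping $g\ge0$, the remaining variables can be moved to a fixed position where $g>0$, or in case (b) where $g>\sup|f|$. Finally the variables of $f$ can be moved to a fixed position, keeping $f\ge0$ in case (a). So the positive set is connected, and likewise the negative set.

\smallskip
\emph{The initial subspace.}
Every integer greater than $41$ is a sum of four positive squares, unless it has the form $2\cdot4^j$, $6\cdot4^j$ or $14\cdot4^j$ \cite[Chapter 6]{Grosswald}. There are $O(\log\lambda)$ exceptions below $\lambda$, and far more primes between $\sqrt\lambda/3$ and $2\sqrt\lambda/3$. So the eigenspace contains a function $F_a$ with
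\[
a=(p,a_2,a_3,a_4,a_5,1,\dots,1),\qquad p>\sqrt\lambda/3\ \text{ prime},\quad a_2\ge\sqrt{\lambda/8}.
\]
We have $\sup\tau_h=\sup|\tau_h|=h$ and $\tau_p(3\pi/2p)\le-2p/(3\pi)$. Hence $\sup F_a$ and $\sup(-F_a)$ exceed $\sqrt\lambda$ when $\lambda$ is large.

Let $\cA$ be the set of permutations of $a$, and call two of them adjacent if their supports are disjoint. This graph is connected. Indeed, two elements that differ by a transposition have a common neighbour, because $d\ge11$.

If the eigenspace contains functions with one-element support, there are $d$ of them. Pair them with the $d$ cyclic shifts of $a$ so that the supports in each pair are disjoint. If there are none, take a single adjacent pair in $\cA$. By (b) or (a), the sums and differences of the paired functions have two nodal domains, so the pairs span a $2$-good space. Using (a) and Lemma~\ref{lem:extend}, we add the other elements of $\cA$ one at a time, along edges of the graph.

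\smallskip
\emph{The extension.}
Let $F_k$ be one of the remaining functions. Number the coordinates so that $k_1$ is the smallest entry and $k_2,k_3>1$. Then $k_1\le\sqrt{\lambda/d}<p$. Take
\[
w=\tau_p(x_1)\,G(x_2,\dots,x_d),
\]
a linear combination of the $F_b$ with $b\in\cA$ and $b_1=p$. Any two of the variables $x_2,\dots,x_d$ are absent from some such $F_b$. So a generic $G$ does not vanish identically on any intersection of two nodal hyperplanes of $F_k$ in these variables. Choose such a $G$ close to a single product that does not involve $x_2$. Then $G$ also takes both signs on a nodal hyperplane $x_2=\mathrm{const}$.

The nodal domains of $F_k$ are boxes, grouped into $k_1$ slabs by the zeros of $\tau_{k_1}(x_1)$. Since $p>k_1$, the factor $\tau_p(x_1)$ changes sign in each slab. So $w$ takes both signs on every interior face of codimension two that is parallel to the $x_1$-axis, and joins both diagonal pairs of boxes at that face. As $k_2,k_3>1$, all boxes of one sign in a slab fall into one class. Since $p$ is prime, $\tau_p$ does not vanish on the walls between the slabs. So $w$ takes both signs where such a wall meets the hyperplane $x_2=\mathrm{const}$ above, and it joins the classes of either sign in consecutive slabs. Thus $w$ has two classes, and Lemmas~\ref{lem:join} and~\ref{lem:extend} complete the proof.
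\end{proof}

\end{document}
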